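\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Non-Convergence of Learning to Nash Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nash flows over time are usually justified as the outcome of day-to-day learning. Transport simulations such as MATSim
search for them by letting a fraction of the travelers switch to a best response in each iteration. We prove that this
procedure can fail already for a single commodity with constant inflow and three paths. There are initial assignments,
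with travel times arbitrarily close to those of the equilibrium, from which the average regret stays bounded away from
zero for every sequence of sufficiently small step sizes. With one origin and several destinations, the same happens
from a free-flow assignment and for all step sizes. For packet routing games we obtain that no number of iterations
suffices for all discretizations.

The obstacle is not specific to best responses. On a fixed single-origin network with random supply rates, every
learning rule almost surely fails to converge to a Nash flow over time. Approximate equilibria can be learned,
however: in single-origin networks, $\Theta(1/\epsilon)$ days are sufficient and, in the worst case, necessary to learn an
$\epsilon$-equilibrium.
\end{abstract}

{\small\textbf{\textit{Keywords---}} flow over time; dynamic equilibrium; best response dynamics; method of successive
averages; learning in games; packet routing; dynamic traffic assignment}

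\section{Introduction.}
A traffic equilibrium is a useful prediction only if some plausible process leads to it. In static models this is well
understood. There is a convex potential, and both best response dynamics \cite{San} and no-regret learning \cite{BEL}
approach the Wardrop equilibria. Dynamic models have no such potential in general, yet they are solved in the same way.
One simulates a day, moves a fraction of the travelers to the paths that would have been quickest, and repeats. With a
constant fraction this is the rerouting step of MATSim \cite{MATSim}. With a fraction of order $1/k$ on day $k$ it is the
\emph{method of successive averages} (MSA).

For the deterministic queuing model, much of the theory behind this practice is in place. Its equilibria, the \emph{Nash
flows over time} \cite{KS}, exist \cite{CCL}. Sering, Vargas Koch and Ziemke \cite{SVZ} formalized the network loading of
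MATSim as a packet routing model and proved that it converges to flows over time. For a single commodity with constant
inflow, Olver, Sering and Vargas Koch showed that equilibrium arrival times are unique and continuous in the data
\cite{OSV21}, and that approximate equilibria and packet equilibria converge to them \cite{OSV23}. What is missing is the
iteration itself. The last open problem of \cite{SVZ} asks whether best response dynamics lead to approximate
equilibria.

\subsection{Our contribution.}
Large steps overshoot even on two parallel arcs, so the real question is whether small or well-chosen steps give
convergence. We show that they do not, and then determine what other learning rules can achieve.

Our first result concerns one commodity with constant inflow in a network with three nodes and four arcs
(Theorem~\ref{thm:single}). From a suitable initial assignment, the average regret stays above a positive constant
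forever, however small the steps are. On a logarithmic scale of departure times, the quickest path cycles through the
three paths, and from day to day this pattern drifts towards earlier departures without fading. We construct this
traveling wave explicitly and prove that it traps the dynamics.

With several destinations and time-varying supply rates, we can start from a free-flow assignment and allow arbitrary
step sizes, including those found by a line search (Theorem~\ref{thm:all}). The proof uses a road with several
bottlenecks on which one group of travelers inverts and amplifies the decision of the previous group.

The same construction shows that \emph{no} learning rule converges to a Nash flow over time on all single-origin
instances, even with unbounded memory and shared randomness (Theorem~\ref{thm:norule}). It also shows that
$\Omega(1/\epsilon)$ days are needed to learn an $\epsilon$-equilibrium. A smoothed best response matches this bound in
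every single-origin network (Theorem~\ref{thm:rate}).

Finally, we return to the packet routing games of \cite{SVZ} (Theorem~\ref{thm:packets}). For a fixed instance and a
fixed accuracy, the number of best response iterations tends to infinity as the discretization is refined. For MSA it
can grow at least like a power of the number of packets. We do not claim that the dynamics run forever for a fixed
discretization. Non-convergence in the continuous model uses structure on arbitrarily small time scales, which lies
in the initial assignment in Theorem~\ref{thm:single} and in the supply rates in Theorems~\ref{thm:all}
and~\ref{thm:norule}.

\subsection{Further related work.}
Mounce \cite{Mou} proved convergence of route swapping when each path has a single bottleneck, using monotonicity of
the path costs. With several bottlenecks on a path, monotonicity can fail \cite{MS}; see \cite{MC} for a study of swapping
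rules. This alone does not imply non-convergence. Indeed, Satsukawa, Wada and Iryo \cite{SWI} proved that
better response dynamics converge almost surely in an atomic model on unidirectional networks, which include the
single-origin case. Their argument settles finitely many players one after another.

Instability is known when travelers choose their \emph{departure times} \cite{BBR,GYH,Iryo}. Here departure times are
fixed. We are not aware of an earlier proof of non-convergence with vanishing step sizes for route choice from a single
origin.

Cycles of fictitious play go back to Shapley \cite{Sha}. Hart and Mas-Colell \cite{HM} ruled out smooth memoryless
uncoupled dynamics as a general way to reach Nash equilibria, whereas randomized rules with memory converge in generic
finite games \cite{GL}. We borrow two classical ideas: an odd ring of inverters oscillates (see, e.g., \cite{GP}), and a
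recursion with an infinite past may have no solution that is a function of its driving noise, as in Tsirelson's
equation \cite{Tsi,Yor}.

\section{Flows over time and best response dynamics.}

\paragraph{Instances.} A network is a directed graph $(V,E)$ with transit times $\tau_e>0$ and capacities $\nu_e>0$.
All commodities start at the same origin $o$. Commodity $j$ has its own destination $d_j$ and a bounded measurable supply
rate $u_j\colon\R\to\R_{\ge0}$ with bounded support. Let $\mathcal P_j$ be the set of simple $o$-$d_j$-paths. An
\emph{assignment} $f$ consists of measurable shares $f_P(\theta)\ge0$ with $\sum_{P\in\mathcal P_j}f_P(\theta)=1$. Flow
enters $P\in\mathcal P_j$ at rate $u_jf_P$.

\paragraph{Network loading.} An assignment induces a unique flow over time with first in first out (FIFO) queues
\cite{CCL}. If $F_e^+$ is the cumulative inflow of arc $e$, a particle entering $e$ at time $\theta$ leaves it at time
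\begin{equation}\label{eq:exit}
T_e(\theta)=\tau_e+\max_{\xi\le\theta}\Big(\xi+\frac{F_e^+(\theta)-F_e^+(\xi)}{\nu_e}\Big).
\end{equation}
For a walk $P$ starting at $o$, composing these functions gives the arrival time $\ell^P(\theta)$ for departure time
$\theta$. The earliest arrival time at a node $v$ is denoted by $\ell_v(\theta)$.

\paragraph{Equilibria.} A particle that departs at time $\theta$ on $P\in\mathcal P_j$ has \emph{regret}
$\ell^P(\theta)-\ell_{d_j}(\theta)$. An assignment is an \emph{$\epsilon$-equilibrium} if almost every particle has regret
at most $\epsilon$, and a \emph{Nash flow over time} if this holds for $\epsilon=0$. We write $\gap(f)$ for the average
regret of all particles. An $\epsilon$-equilibrium has gap at most $\epsilon$.

\paragraph{Dynamics.} Let $\BR(f)$ send every particle along a path that is quickest under $f$, with ties broken by a
fixed order of the paths. The \emph{best response dynamics} with step sizes $\eta_k\in[0,1]$ are
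\[f^{k+1}=(1-\eta_k)f^k+\eta_k\BR(f^k).\]
We call $k$ the \emph{day}.

\paragraph{Highways.} Suppose that no arc enters $o$. A \emph{highway} is a path $e_0,\dots,e_m$ from $o$ such that
$e_{i-1}$ is the only arc entering the tail of $e_i$. Let $y_i(\theta)$ be the rate at which flow that will use $e_i$
departs from $o$. Let $D_i(\theta)$ be the total waiting time on $e_0,\dots,e_i$ for departure time $\theta$, and put
$D_{-1}=0$. By FIFO, \eqref{eq:exit} becomes
\begin{equation}\label{eq:highway}
D_i(\theta)=\max_{\xi\le\theta}\Big(D_{i-1}(\xi)+\int_\xi^\theta\Big(\frac{y_i(\zeta)}{\nu_{e_i}}-1\Big)\diff\zeta\Big).
\end{equation}
Equivalently, $D_i\ge D_{i-1}$ and $D_i'\ge y_i/\nu_{e_i}-1$ almost everywhere, and the second inequality is tight where
$D_i>D_{i-1}$. In particular, the $D_i$ are Lipschitz functions of the cumulative path inflows in the supremum norm.

\section{Non-convergence for a single commodity.}\label{sec:single}
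Consider the nodes $o,v,d$ and the following arcs, with $(\tau_e,\nu_e)$ in parentheses:
\[e_0=ov\ \ (1,\tfrac23),\qquad e_1=vd\ \ (1,\tfrac13),\qquad e_2=vd\ \ (\tfrac52,1),\qquad e_3=od\ \ (4,1).\]
One commodity travels to $d$ at rate $1$ during $[-1,\frac12]$. Its paths are $P_0=(e_3)$, $P_1=(e_0,e_2)$ and
$P_2=(e_0,e_1)$, with shares $f=(f_0,f_1,f_2)$. Path indices are taken modulo $3$. The arcs $e_2$ and $e_3$ never have a
queue.

Suppose that all particles departing before time $0$ use $P_2$. For $\theta\in[-1,0)$ the three travel times are then $4$,
$4+\theta/2$ and $4+2\theta$, so these particles never switch. We consider only such assignments. The queues on $e_0$
and $e_1$ then last at least until departure time $\frac12$, and \eqref{eq:highway} gives for $\theta\in[0,\frac12]$
\begin{equation}\label{eq:linear}
\ell^{P_i}(\theta)=4+\int_0^\theta(Mf(\xi))_i\diff\xi,\qquad
M=\begin{pmatrix}1&1&1\\0&\frac32&\frac32\\0&0&3\end{pmatrix}.
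\end{equation}
Hence splitting evenly after time $0$ is a Nash flow over time, with arrival time $4+\theta$ on all paths.

\begin{theorem}\label{thm:single}
For this instance there is a constant $c_0>0$ with the following property. For every sufficiently small $\delta>0$ there
is an assignment $f^0$, whose path arrival times are within $O(\delta)$ of those of the Nash flow over time, such that for
every sequence of step sizes $\eta_k\in[0,\delta^2]$ the best response dynamics satisfy
\[\gap(f^k)\ge c_0\,\delta\qquad\text{for all }k.\]
\end{theorem}
Neither $f^0$ nor the bound depends on the step sizes. The theorem covers all small constant steps, and also
$\eta_k=1/(k+k_0)$ with $k_0\ge\delta^{-2}$.

The proof has four parts. We first pass to logarithmic time, in which our assignments are periodic. We then construct a
traveling wave for the limit $\delta\to0$ (Lemmas~\ref{lem:root} and~\ref{lem:wave}). Next we show that this wave is
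stable in the limit (Lemma~\ref{lem:ideal}). Finally, we transfer the stability to the actual dynamics
(Lemmas~\ref{lem:step} and~\ref{lem:trap}). Throughout, $\norm{\cdot}$ is the essential supremum norm.

\paragraph{Logarithmic time.} Put $\theta=e^{\delta x}$, and consider assignments that are $3$-periodic functions of $x$
for $\theta>0$. We regard them as functions on the circle $\R/3\Z$. Define $w=Wf$ by
\[\ell^{P_i}(\theta)=4+\theta+\delta\,\theta\,w_i(x).\]
By \eqref{eq:linear}, $w$ is the $3$-periodic solution of
\begin{equation}\label{eq:w}
w'+\delta w=Lf,\qquad L=\begin{pmatrix}0&0&0\\-1&\frac12&\frac12\\-1&-1&2\end{pmatrix},
\end{equation}
where $L$ is $M$ minus the all-ones matrix. The best response minimizes $w_i(x)$, so the dynamics preserve periodicity.
The map $W$ is linear, $w_0=0$, and $\delta\norm w\le\norm{Lf}$. Consequently, if $\bar f$ is the mean of $f$ over the
circle,
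\begin{equation}\label{eq:mean}
w'=O(1)\qquad\text{and}\qquad w=\delta^{-1}L\bar f+O(1).
\end{equation}

\paragraph{The wave.} Let $Y$ be the assignment that uses $P_i$ on $[i,i+1)$. For a real $\varphi$ we write
$Y_\varphi(x)=Y(x+\varphi)$. Greek subscripts denote such shifts also for other functions. Define the linear functional
\[\Gamma_\varphi(f)=\sum_{i=0}^2\int_i^{i+1}(Lf)_i(x-\varphi)\diff x.\]
Then $\Gamma_\varphi(Y_\psi)=c(\varphi-\psi)$, where $c$ is continuous, $3$-periodic and linear between integers, with
$c(n)=\sum_iL_{i,i-n}$. That is, $c(0)=\frac52$, $c(1)=-2$ and $c(2)=-\frac12$. Integration by parts shows that for
$\re\lambda>0$ the Laplace transform $\hat c$ satisfies
\begin{equation}\label{eq:laplace}
\lambda\,\hat c(\lambda)=\frac52\Big(1-\frac{G(\lambda)}{\lambda}\Big),\qquad
G(\lambda)=\frac{9-3q-6q^2}{5(1+q+q^2)},\qquad q=e^{-\lambda}.
\end{equation}

\begin{lemma}\label{lem:root}
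There are real numbers $0<\gamma<\mu$ such that $\mu$ is a simple zero of $\lambda-G(\lambda)$ and the only zero with
$\re\lambda\ge\mu-\gamma$.
\end{lemma}
\begin{proof}
We have $G(0)=0$ and
\[1-G'(\lambda)=\frac{(1-q)(5+3q-12q^2-5q^3)}{5(1+q+q^2)^2}.\]
The cubic factor has exactly one positive root, and it is negative at $q=0.7$. So on $(0,\infty)$ the function
$\lambda-G(\lambda)$ first decreases and then increases to infinity. It has a unique positive zero $\mu$, this zero is
simple, and $\rho\coloneqq e^{-\mu}<0.7$. In particular, $\mu>0.3$.

Write $G=\frac35H(q)-\frac65$ with $H(q)=(5+q)/(1+q+q^2)$. Then $h\coloneqq H(\rho)=2+\frac53\mu>\frac52$. For $|q|=\rho$
and $a=\re q$,
\[|1+q+q^2|^2\big(\re H(q)-h\big)=5-4\rho^2+(6+\rho^2)a+10a^2-h\big(1-\rho^2+\rho^4+2(1+\rho^2)a+4a^2\big).\]
The right side is concave in $a$. It vanishes at $a=\rho$, and it is positive at $a=-\rho$ because $H(-\rho)>H(\rho)$. By
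the minimum principle, $\re H(q)>h$ for all $|q|\le\rho$ with $q\ne\rho$. So for $\re\lambda\ge\mu$ we have either
$\re G(\lambda)>\mu$, or $q=\rho$ and $G(\lambda)=\mu$.

It follows that $\mu$ is the only fixed point of $G$ on the line $\re\lambda=\mu$, and that $G$ maps the half-plane
$\re\lambda>\mu$ into itself. A fixed point in this half-plane would not be real, so its conjugate would be a second one.
By the Schwarz lemma $G$ would then be the identity, which it is not. Finally, $G$ is bounded on $\re\lambda\ge\mu/2$ and
thus has only finitely many fixed points there. This yields $\gamma$.
\end{proof}

Our wave is the assignment
\[\Psi=\int_{-\infty}^0\mu e^{\mu\psi}\,Y_\psi\diff\psi .\]
It is strictly positive, has mean $(\frac13,\frac13,\frac13)$, and satisfies $\Psi'=\mu(Y-\Psi)$ and
$\Gamma_0(\Psi)=\mu\hat c(\mu)=0$. As $L\bar\Psi=0$, there is a periodic function $U$ with $U'=L\Psi$, $U_0=0$ and
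$U_1(1)=U_2(0)=0$. The next lemma says that $Y$ is the best response to the costs $U$.

\begin{lemma}\label{lem:wave}
On $(i,i+1)$ the component $U_i$ is strictly smaller than the other two. Moreover, $U_{i-1}(i)=U_i(i)<U_{i+1}(i)$ and
$\sigma_i\coloneqq(U_{i-1}-U_i)'(i)>0$.
\end{lemma}
\begin{proof}
The numbers $a_n=\int_{i+n}^{i+n+1}\Psi_i$ do not depend on $i$. They satisfy $a_0+a_1+a_2=1$, $a_2=\rho a_1$ and
$5a_0-4a_1-a_2=2\Gamma_0(\Psi)=0$. Hence $a_1=5/(9+6\rho)>\frac13$ and $a_0=(1+3a_1)/6>\frac13$. We have
$U_1'=(1-3\Psi_0)/2$, $U_2'=3\Psi_2-1$ and $U_1(2)-U_2(2)=\Gamma_0(\Psi)=0$. This gives
\[U_1(0)=\tfrac12(3a_0-1)>0,\qquad U_2(1)=3a_1-1>0,\qquad U_1(2)=U_2(2)=\tfrac12(1-3a_1)<0,\]
which proves the claim on the values at the integers.

On $(i,i+1)$ the derivative $\Psi_i'$ is positive, the other two are negative, and the three sum to zero. The second
derivatives of the two differences $U_j-U_i$, $j\ne i$, are
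\[-\tfrac32\Psi_0',\ \ 3\Psi_2'\quad(i=0),\qquad \tfrac32\Psi_0',\ \ \tfrac32\Psi_0'+3\Psi_2'\quad(i=1),\qquad
-3\Psi_2',\ \ \tfrac32\Psi_0'+3\Psi_1'\quad(i=2).\]
All are negative. So these differences are strictly concave on $[i,i+1]$ and non-negative at its ends. The remaining
claims follow.
\end{proof}

In the limit $\delta\to0$ the best response will always be a shift $Y_\varphi$, determined by $\Gamma_\varphi(f)=0$. These
limit dynamics become linear when $\varphi$ is taken as the independent variable.

\begin{lemma}\label{lem:ideal}
There is a constant $C_0$ such that the following holds for all sufficiently small $r>0$. Let $f(0)$ be an assignment with
$\norm{f(0)-\Psi}\le r$. Let $\varphi$ be an increasing bi-Lipschitz function on an interval $[0,S']$ with
$\varphi(0)=0$, and suppose that on this interval
\begin{equation}\label{eq:ideal}
f(s)=e^{-s}f(0)+\int_0^se^{t-s}\,Y_{\varphi(t)}\diff t\qquad\text{and}\qquad\Gamma_{\varphi(s)}(f(s))=0.
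\end{equation}
Then $\norm{f(s)-\Psi_{\varphi(s)}}\le C_0\,r\,e^{-\gamma\varphi(s)}$.
\end{lemma}
\begin{proof}
Regard $n=e^s$ as a function of $\varphi$. With $b(\varphi)=n'(\varphi)-\mu e^{\mu\varphi}$ and $g=f(0)-\Psi$ we have
\begin{equation}\label{eq:nf}
n f=e^{\mu\varphi}\Psi_\varphi+g+\int_0^\varphi b(\psi)\,Y_\psi\diff\psi.
\end{equation}
Applying $\Gamma_\varphi$ gives $(c*b)(\varphi)=-\Gamma_\varphi(g)$, where $*$ is convolution on $[0,\infty)$. The right
side is defined and $O(r)$-Lipschitz for all $\varphi\ge0$. Differentiating yields the Volterra equation
\[b+\tfrac25\,c'*b=p,\qquad\text{where }\norm p=O(r).\]
Its unique solution is $b=p+Q*p$. By \eqref{eq:laplace}, the resolvent $Q$ has Laplace transform $G/(\lambda-G)$.

By Lemma~\ref{lem:root} there is a constant $A$ such that $G/(\lambda-G)-A/(\lambda-\mu)$ is holomorphic and
$O(1/|\lambda|)$ on $\re\lambda\ge\mu-\gamma$. It therefore lies in the Hardy space $H^2$ of this half-plane. The
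Paley--Wiener theorem gives $Q(\varphi)=Ae^{\mu\varphi}+Q_1(\varphi)$ with
$e^{-(\mu-\gamma)\varphi}Q_1(\varphi)\in L^2(0,\infty)$. By Cauchy--Schwarz,
$\int_0^\varphi|Q_1|=O(e^{(\mu-\gamma)\varphi})$. Moreover,
$\int_0^\varphi e^{\mu(\varphi-\psi)}p(\psi)\diff\psi=\hat p(\mu)e^{\mu\varphi}+O(r)$. Hence
\[b(\varphi)=b_0\,\mu e^{\mu\varphi}+O(re^{(\mu-\gamma)\varphi})\qquad\text{with }b_0=O(r).\]
Now \eqref{eq:nf} reads $nf=(1+b_0)e^{\mu\varphi}\Psi_\varphi+O(re^{(\mu-\gamma)\varphi})$. Summing the components gives
$n=(1+b_0)e^{\mu\varphi}+O(re^{(\mu-\gamma)\varphi})$, and dividing proves the lemma.
\end{proof}

\paragraph{Assignments close to the wave.} By \eqref{eq:mean}, an imbalance in the best response is magnified by
$\delta^{-1}$. We must therefore also control the lengths of its three intervals. Let $B$ be the weighted Laplacian
\[(Ba)_i=\frac{a_i-a_{i+1}}{\sigma_{i+1}}+\frac{a_i-a_{i-1}}{\sigma_i}.\]
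It is positive definite on the plane $\{z\in\R^3: z_0+z_1+z_2=0\}$. We equip this plane with the inner product
$\langle z,z'\rangle=z^\top B^{-1}z'$ and its norm $|\cdot|$. Let $Z$ be a constant, to be fixed in the next lemma.

\begin{definition}
An assignment $f$ with $w=Wf$ is \emph{balanced} with \emph{phase} $\varphi$ if there are points
$\xi_0=-\varphi,\xi_1,\xi_2$ and $\xi_3=\xi_0+3$ such that $w_{i-1}(\xi_i)=w_i(\xi_i)$ for all $i$, and the vector
$z=(\xi_{i+1}-\xi_i-1)_{i=0,1,2}$ satisfies $|z|\le Z\delta$. It is \emph{$r$-close} if in addition
$\norm{f-\Psi_\varphi}\le r$.
\end{definition}

\begin{lemma}\label{lem:step}
For every sufficiently small $R>0$ there is a $Z$ such that, for sufficiently small $\delta$, every $R$-close assignment
$f$ has the following properties.
\begin{enumerate}
\item[(i)] $\norm{w-U_\varphi}=O(R)$ and $\Gamma_\varphi(f)=O(\delta)$.
\item[(ii)] $P_i$ is the unique quickest path on $(\xi_i,\xi_{i+1})$.
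\item[(iii)] For $\eta\le\delta^2$, the assignment $(1-\eta)f+\eta\BR(f)$ is balanced with phase $\varphi+O(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $\delta$ so small that $(1+Z)\delta\le R$. Until $Z$ is chosen, the implicit constants depend on neither $R$ nor
$Z$.

Since $w_1(\xi_1)=w_2(\xi_0)=0$ and $w'=O(1)$, we have $w=O(1)$. So \eqref{eq:w} gives $\norm{w'-U'_\varphi}=O(R)$, and
then $\norm{w-U_\varphi}=O(R)$. By Lemma~\ref{lem:wave}, for small $R$ there is a neighborhood of $i-\varphi$ of fixed
size in which $w_{i-1}-w_i$ has slope at least $\sigma_i/2$ and $w_{i+1}$ is not minimal. Outside these neighborhoods,
$w$ and $U_\varphi$ have the same unique minimal component. This proves (ii).

By (ii), the mean of $\BR(f)$ has components $(1+z_i)/3$. By \eqref{eq:mean}, one step changes $w$ by
$\frac{\eta}{3\delta}Lz+O(\eta)$ and $w'$ by $O(\eta)$. Within distance $R$ of $\xi_i$, the new difference $w_{i-1}-w_i$
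has slope $\sigma_i+O(R)$. It therefore vanishes at $\xi_i+\Delta\xi_i$, where
\[\Delta\xi_i=\frac{\frac{\eta}{3\delta}\big((Lz)_i-(Lz)_{i-1}\big)+O(\eta)}{\sigma_i+O(R)}.\]
The new vector of length defects is thus
\[z^+=z-\frac{\eta}{3\delta}BLz+O\Big(R\,\frac\eta\delta\,|z|\Big)+O(\eta).\]
On our plane, the form $\langle z,BLz\rangle=z^\top Lz=\frac32z_1^2+\frac32z_1z_2+3z_2^2$ is positive definite. Since $R$
and $\eta/\delta\le\delta$ are small, there are absolute constants $c_1,C_1>0$ with
\[|z^+|\le(1-c_1\eta/\delta)\,|z|+C_1\eta.\]
Choose $Z=C_1/c_1$. Then $|z^+|\le Z\delta$ and $\Delta\xi_i=O(\eta)$, which is (iii).

Finally, the ties at the $\xi_i$ give $\sum_i\int_{\xi_i}^{\xi_{i+1}}w_i'=0$. As $w'=Lf+O(\delta)$ and
$\xi_i=i-\varphi+O(\delta)$, this implies $\Gamma_\varphi(f)=O(\delta)$.
\end{proof}

Let $\sigma=\sigma_0+\sigma_1+\sigma_2$. If $\norm{f-\Psi_\varphi}\le R$, then for almost all $\psi$ within distance $R$
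of $\varphi$,
\begin{equation}\label{eq:slope}
\frac{\diff}{\diff\psi}\Gamma_\psi(f)=-\sum_i\big((Lf)_{i-1}-(Lf)_i\big)(i-\psi)=-\sigma+O(R)\in[-2\sigma,-\sigma/2],
\end{equation}
provided that $R$ is small. We measure the progress of the dynamics by $s_k=-\sum_{j<k}\ln(1-\eta_j)$. A statement about
day $k$ involves only the first $k$ step sizes, so we may assume that $s_k\to\infty$.

\begin{lemma}\label{lem:trap}
For every sufficiently small $R$ there is an $r>0$ such that the following holds for sufficiently small $\delta$. If $f^0$
is $r$-close and all $\eta_k\le\delta^2$, then every $f^k$ is $R$-close.
\end{lemma}
\begin{proof}
Choose $r$ so small that Lemma~\ref{lem:ideal} applies and $(C_0+2)r<R/2$. Choose $S$ with
$C_0e^{-\gamma S/\sigma}+2e^{-S}<1$. Let $\varphi_k$ be the phases given by Lemma~\ref{lem:step}, and let $K$ be the first
day with $s_K\ge S$ or $\norm{f^K-\Psi_{\varphi_K}}>R/2$. One step changes this norm by $O(\eta_k)$, so
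$f^0,\dots,f^K$ are $R$-close. It suffices to show that $f^K$ is $r$-close. Then $s_K\ge S$, and we can repeat the argument
from day $K$.

Suppose this fails for a sequence of runs with $\delta\to0$. Rotating the circle, we may assume $\varphi_0=0$. The
piecewise linear interpolations of $s_k\mapsto\varphi_k$ are uniformly Lipschitz. Along a subsequence, $s_K\to S'\le S$, the
interpolations converge uniformly to a function $\varphi$, and $f^0$ converges weak-$*$ to an assignment $f(0)$ with
$\norm{f(0)-\Psi}\le r$. We have
\begin{equation}\label{eq:sum}
f^k=e^{-s_k}f^0+\sum_{j<k}\big(e^{s_{j+1}}-e^{s_j}\big)e^{-s_k}\BR(f^j).
\end{equation}
By Lemma~\ref{lem:step}(ii), $\BR(f^j)(x)=Y_{\varphi_j}(x)$ unless $x+\varphi_j$ is within $O(\delta)$ of an integer. So if
$s_k\to s$, then $f^k$ converges weak-$*$ to the function $f(s)$ defined by the first equation in \eqref{eq:ideal}. The
second equation holds by Lemma~\ref{lem:step}(i). Also, $\norm{f(s)-\Psi_{\varphi(s)}}\le R$.

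Subtracting the equations $\Gamma_\varphi(f)=0$ at $s+h$ and at $s$ gives
\[0=c(0)\,h+o(h)+\Gamma_{\varphi(s+h)}(f(s))-\Gamma_{\varphi(s)}(f(s)).\]
By \eqref{eq:slope}, $\varphi'\ge c(0)/(2\sigma)\ge1/\sigma$ almost everywhere. This has two consequences. First,
Lemma~\ref{lem:ideal} applies. Second, the times $t$ at which $x+\varphi(t)$ is within $o(1)$ of an integer have measure
$o(1)$, uniformly in $x$. So the sum in \eqref{eq:sum} converges to the integral in \eqref{eq:ideal} even in the supremum
norm. Since $\norm{f^0-f(0)}\le2r$, we obtain
\[\limsup\norm{f^K-\Psi_{\varphi_K}}\le\big(C_0e^{-\gamma S'/\sigma}+2e^{-S'}\big)r.\]
The right side is less than $R/2$. So eventually the runs stop because $s_K\ge S$, which means $S'=S$. But then the right
side is less than $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}.]
Let $f^0=\Psi+\delta M^{-1}U$. Its components sum to $1+\delta U_0=1$, and they are positive for small $\delta$. Since
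$Lf^0=U'+\delta U$, we have $Wf^0=U$. So the arrival times are within $O(\delta)$ of $4+\theta$, and $f^0$ is $r$-close
with $\xi_i=i$. By Lemma~\ref{lem:trap}, every $f=f^k$ is $R$-close.

Put $\chi=\sum_if_i\,(w_i-\min_jw_j)$. By Lemma~\ref{lem:step}(i), $\int_0^3\chi$ differs by $O(R)$ from the same integral
for $\Psi$ and $U$, which is positive. We fix $R$ so small that $\int_0^3\chi$ is at least half of that value. Then
\[\gap(f)=\frac23\int_0^{1/2}\delta\,\theta\,\chi\diff\theta
=\frac23\,\delta^2\int_{-\infty}^{-(\ln2)/\delta}e^{2\delta x}\chi(x)\diff x=\Omega(\delta),\]
because the range $\theta\in[\frac14,\frac12]$ contains $\Omega(1/\delta)$ periods.
\end{proof}

\section{Non-convergence for arbitrary step sizes.}\label{sec:all}
Simulations usually start from a \emph{free-flow assignment}, in which each commodity uses one path of minimum transit
time. With several destinations we can use such a start, and we need no restriction on the step sizes.

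\begin{theorem}\label{thm:all}
There are a single-origin instance, a free-flow assignment $f^0$ and a constant $\epsilon_0>0$ such that for every
sequence of step sizes $\eta_k\in[0,1]$ the best response dynamics satisfy $\gap(f^k)\ge\epsilon_0$ for all $k$.
\end{theorem}

We first build a supply pattern that acts as an inverter and can double the size of its input. A self-similar sequence
of such patterns then behaves like a ring of three inverters.

\paragraph{The network $\mathcal N$.} Let $m=700$. There is a highway $e_0,\dots,e_m$, where $e_i$ has head $v_i$, transit
time $1$ and capacity $\nu_i=m/(m+i)$. There is also a \emph{bypass} arc $ov_*$ with transit time $1$ and capacity $m$. We
denote its waiting time by $D_*$. For $i=1,\dots,m$ there are two destinations $d_i$ and $d_i'$. Each is reached by an arc
from $v_i$ with transit time $1$ and by an arc from $v_*$ with transit time $i+1$. These arcs have capacity $m$ and never
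have a queue.

We call the particles traveling to $d_i$ or $d_i'$ \emph{readers}. Both of their paths have transit time $i+2$, so they
compare $D_i$ with $D_*$. Three further commodities travel to $v_0$, $v_m$ and $v_*$. They have no choice.

\paragraph{Stages.} Let $\Lambda=8m+5$ and $\theta_i=4m+1+4(i-1)$. A \emph{stage} of size $1$, with growth $g\in\{1,2\}$
and threshold $t\in[\frac14,\frac34]$, consists of the following supply on $[0,\Lambda]$.
\begin{center}
\begin{tabular}{lll}
destination & departure times & rate\\\hline
$v_m$ & $[0,4m]$ & $1$\\
$v_*$ & $[4m,4m+1]$ & $(4+t)m$\\
$v_*$ & $[4m+1,8m+1]$ & $m$\\
$v_0$ & $[4m+1,\Lambda]$ & $1$\\
$d_i$ (or $d_i'$), for $i=1,\dots,m$ & the \emph{window} $[\theta_i,\theta_i+4g/m]$ & $1/4$
\end{tabular}
\end{center}
The readers have total volume $g$. A stage of size $\sigma$ is obtained by scaling time by $\sigma$, and it may be
shifted in time. The \emph{output} of a stage is the fraction of its readers that use the highway. We say that the
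network \emph{stores} $x\in[0,1]$ at scale $\sigma$ if $D_0=\dots=D_m=\sigma x$ and $D_*=0$.

\begin{lemma}\label{lem:stage}
Suppose that the network stores $x$ at scale $\sigma$ when a stage of size $\sigma$ begins. Then the following holds for
every assignment.
\begin{enumerate}
\item[(i)] In window $i$ we have $\sigma(x-t-\frac1{70})\le D_i-D_*\le\sigma(x-t)$ and $(D_i-D_*)'\le-\frac12$.
\item[(ii)] At the end of the stage the network stores the output at scale $g\sigma$.
\item[(iii)] Travel times for departures during the stage depend only on $x$ and on the choices of its readers.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\sigma=1$. Part (iii) is immediate from \eqref{eq:highway}. On $[0,4m]$ we have $D_i(\theta)=x+i\theta/m$.
Hence at time $\theta_1$ we have $D_0=0$, $D_i=x+4i-1$ for $i\ge1$, and $D_*=3+t$.

For $\theta\ge\theta_1$, let $X_i(\theta)\le2$ be the volume of the readers of this stage that have departed by time
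$\theta$ and use $e_i$. Define $X_*$ in the same way for the bypass. Then $D_0=X_0$, and $D_*=3+t+X_*/m$ until time $8m+1$.
We claim that for $i\ge1$
\begin{equation}\label{eq:stage}
D_i=\max\{D_0,E_i\},\qquad\text{where }E_i(\theta)=x+3+\theta_i-\theta+X_i(\theta)/\nu_i.
\end{equation}
This is true at $\theta_1$. As $\nu_i\ge\frac12$, we have $E_i\ge E_{i-1}$ for $i\ge2$ and
$E_i'=y_i/\nu_i-1\in[-1,-\frac12]$, while $D_0'\ge0$. So the functions in \eqref{eq:stage} satisfy the conditions stated
after \eqref{eq:highway}, which proves the claim.

The readers of earlier windows leave the highway before $e_i$, so $X_i(\theta_i)=0$. In window $i$ we therefore have
$E_i\in[x+3-\frac8m,\,x+3]$, which exceeds $D_0$. Since $D_*\in[3+t,\,3+t+\frac2m]$ is non-decreasing there, (i) follows.
At time $\Lambda$ all $E_i$ are negative and the bypass queue has drained, which gives (ii).
\end{proof}

We will chain infinitely many stages whose start times accumulate at $0$. Then there is no first stage, but each stage
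still begins with the output of its predecessor stored. To see this, delete the supply before a very early stage, so that
this stage begins with $0$ stored. Apply Lemma~\ref{lem:stage}(ii) repeatedly. Then let the deleted volume tend to zero
and use the continuity of \eqref{eq:highway}.

\begin{proof}[Proof of Theorem~\ref{thm:all}.]
For $j=1,2,\dots$, let stage $j$ have size $2^{-j}$, growth $2$ and threshold $\frac12$, and let it occupy
$[2^{-j}\Lambda,2^{1-j}\Lambda]$. Its input is the output $x_{j+1}$ of stage $j+1$. Its readers travel to the $d_i'$ if $3$
divides $j$, and to the $d_i$ otherwise. In $f^0$ the $d_i$ are reached via the highway and the $d_i'$ via the bypass. By
Lemma~\ref{lem:stage} and induction on the day, the assignment in stage $j+3$ is always a scaled copy of that in stage
$j$. We may thus read the index of $x_j$ modulo $3$.

For $n\in\Z$ put $p_n=(-1)^n(2x_{-n}-1)$, so that $p_{n+3}=-p_n$. Each day, every $p_n$ moves the fraction $\eta_k$ of the
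way to a \emph{target} in $[-1,1]$, namely its value under the best response. By Lemma~\ref{lem:stage}(i), the target of
$p_{n+1}$ is $1$ whenever $p_n>\frac1{35}$. We claim that on every day some three consecutive values
$(a,b,c)=(p_n,p_{n+1},p_{n+2})$ satisfy
\begin{equation}\label{eq:ring}
a>\tfrac1{35},\qquad c\ge-\tfrac1{35},\qquad 2a+3c\ge1,\qquad 3b-2c\ge1.
\end{equation}
On day $0$ we can take $(p_2,p_3,p_4)=(1,1,1)$.

The second and fourth inequalities imply $b\ge\frac{11}{35}$. So under \eqref{eq:ring} the targets are $(a^*,1,1)$ with
$a^*\ge-1$. They satisfy the last three inequalities, and by convexity so do the new values $(a,b,c)$. If still
$a>\frac1{35}$, we are done. Otherwise $c\ge\frac{11}{35}$, and hence $b\ge\frac{19}{35}$. The next triple $(b,c,-a)$ then
satisfies \eqref{eq:ring}, because
\[b>\tfrac1{35},\qquad-a\ge-\tfrac1{35},\qquad2b-3a\ge\tfrac{38-3}{35}=1,\qquad3c+2a\ge1.\]
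This proves the claim.

It follows that on every day there is an $n$ with $p_n\ge\frac{11}{35}$ and $p_{n+1}\le\frac12$: take the pair $(b,c)$ if
$c\le\frac12$, and $(c,-a)$ otherwise. Let $j\in\{1,2,3\}$ be the stage belonging to $p_{n+1}$. At least a quarter of its
readers use the slower path. By Lemma~\ref{lem:stage}(i), each of them has regret at least
$2^{-j}(\frac{11}{70}-\frac1{70})\ge\frac1{56}$. The total volume is finite, so the gap is bounded below by a positive
constant.
\end{proof}

\section{General learning rules.}\label{sec:rules}
We now let the travelers use their experience in any way.

\begin{definition}
A \emph{learning rule} specifies the shares $f^k(\theta)$ as a measurable function of the day $k$, the departure time
$\theta$, a shared random seed, and the arrival times $\ell^P(\theta)$ on days $0,\dots,k-1$ along all walks $P$ from $o$.
The rule may depend on the network, but it is not told the supply rates.
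\end{definition}

Best response dynamics with prescribed step sizes are learning rules. So are logit choice, replicator dynamics and
multiplicative weights. We say that assignments \emph{converge} if their cumulative path inflows converge pointwise.

\subsection{Exact equilibria.}

\begin{theorem}\label{thm:norule}
There is a probability distribution over supply rates for $\mathcal N$, all bounded by $5m$ and supported in
$[0,2\Lambda]$, such that for every learning rule the probability that $f^k$ converges to a Nash flow over time is zero.
The same holds for the averages $\frac1k\sum_{i<k}f^i$.
\end{theorem}
\begin{proof}
Choose all $\zeta_j\in\{0,1\}$ and $t_j\in\{\frac14,\frac34\}$, $j\ge1$, independently and uniformly. Block $j$ occupies
$[2^{1-j}\Lambda,2^{2-j}\Lambda]$. If $\zeta_j=1$, its first half is a stage of size $2^{-j}$, growth $1$ and threshold
$\frac12$. If $\zeta_j=0$, its first half only sends flow to $v_0$ at rate $1$, which preserves the stored value. Its
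second half is a stage of size $2^{-j}$, growth $2$ and threshold $t_j$.

By Fubini's theorem we may fix the seed of the rule. By \eqref{eq:highway} and induction on $k$, the restriction of $f^k$ to
$[0,\theta]$ depends only on the supply up to time $\theta$. This is the only property of the rule that we use, and the
averages have it as well. Let $x_j$ be the limit superior, over the days, of the output of block $j$. Let $\tilde x_j$ be
the limit superior of the input of its second half.

The value $\tilde x_j$ is determined by the random choices that precede $t_j$ in time. Conditionally on these, we have
$|\tilde x_j-t_j|\ge\frac14$ with probability at least $\frac12$. So this inequality fails for $n$ given indices with
probability at most $2^{-n}$, and almost surely it holds for infinitely many $j$. Suppose that it does, and that the
assignments converge to a Nash flow over time. By Lemma~\ref{lem:stage}(i), $x_j\in\{0,1\}$ for each such $j$. By the same
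lemma, every stage with input in $\{0,1\}$ inverts its input. Hence
\begin{equation}\label{eq:parity}
x_j\in\{0,1\}\quad\text{and}\quad x_j\equiv x_{j+1}+\zeta_j+1\pmod2\qquad\text{for all }j\ge1.
\end{equation}

It remains to show that \eqref{eq:parity} has probability zero. For $b\in\{0,1\}$, let $A_b$ be the event that
\eqref{eq:parity} holds and $x_1=b$. Let $\pi_j$ be the measure-preserving map that flips $\zeta_j$. It does not change
$x_{j+1}$, so $A_b$ and $\pi_j(A_b)$ are disjoint. On the other hand, $A_b$ can be approximated arbitrarily well by events
that depend on finitely many coordinates, and these are invariant under $\pi_j$ for large $j$. Therefore
$2\Pr[A_b]=\Pr[A_b\mathbin\triangle\pi_j(A_b)]\to0$ as $j\to\infty$.
\end{proof}

\subsection{Approximate equilibria.}

\begin{theorem}\label{thm:rate}
\leavevmode
\begin{enumerate}
\item[(i)] Fix a single-origin network, a bound on the supply rates and a bounded interval containing their supports.
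There is a constant $C$ such that for every $\epsilon\in(0,1)$ some deterministic learning rule yields an
$\epsilon$-equilibrium on every day $k\ge C/\epsilon$, for all such supply rates.
\item[(ii)] Let $0<\epsilon<\frac1{12}$ and $k<\frac1{4\epsilon}$. For every learning rule on $\mathcal N$ there are supply
rates, which are step functions bounded by $5m$ and supported in $[-1,\Lambda]$, such that $f^k$ is an
$\epsilon$-equilibrium with probability at most $\frac12$.
\end{enumerate}
\end{theorem}

For (i) we weight the paths by how far their arcs are from being quickest, in the spirit of Dial \cite{Dial}, and obtain
a Picard iteration. The \emph{slack} of an arc $e=vw$ is $T_e(\ell_v(\theta))-\ell_w(\theta)\ge0$. The slack $S_P(\theta)$
of a path is the sum of the slacks of its arcs. Unlike the regret of $P$, it does not depend on later departures. For two
assignments let
\[\Delta_{f,g}(\theta)=\sum_j\sum_{P\in\mathcal P_j}\int_{-\infty}^\theta u_j\,|f_P-g_P|.\]
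Implicit constants depend only on the data fixed in (i).

\begin{lemma}\label{lem:slack}
For all assignments $f,g$ and all simple paths $P$ we have $|S_P^f(\theta)-S_P^g(\theta)|=O(\Delta_{f,g}(\theta))$. Moreover,
the regret of $P$ at time $\theta$ is $O(S_P(\theta))$.
\end{lemma}
\begin{proof}
All arc inflow rates are bounded by the total capacity plus the total supply rate. So the $T_e$ are uniformly Lipschitz,
and the second statement follows by induction along $P$.

Flow that enters an arc $vw$ at or after time $\ell_v(\theta)$ cannot reach $w$ before $\ell_w(\theta)$. Hence the inflows
of the arcs $vw$ before the times $\ell_v(\theta)$ are determined by the departures before $\theta$, and so are all slacks
at $\theta$. We may thus delete the supply after $\theta$. It then suffices to show that
$\sup|T_e^f-T_e^g|=O(\Delta)$ for all $e$, where $\Delta=\Delta_{f,g}(\theta)$.

Let $a(t)=\max_e\sup_{\xi\le t}|T_e^f(\xi)-T_e^g(\xi)|$ and $\tau=\min_e\tau_e$. Consider a particle that reaches the tail
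of $e$ by time $\xi\le t+\tau$ under $f$. It has entered all previous arcs of its path by time $t$. Under $g$, the same path
takes it to the tail of $e$ at most $O(a(t))$ later. Hence $F_e^{+,f}(\xi)\le F_e^{+,g}(\xi)+O(a(t))+\Delta$, and the same
holds with $f$ and $g$ exchanged. By \eqref{eq:exit}, $a(t+\tau)=O(a(t)+\Delta)$. Initially $a=0$, and the network is empty
after $O(1)$ such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}.]
(i) Fix $\rho\in(0,1)$ and any $f^0$. For each commodity, let $f_P^{k+1}(\theta)$ be proportional to
$\max\{0,\,1-S_P(\theta)/\rho\}$, with the slacks of day $k$. This is a learning rule, since $T_e(\ell_v(\theta))$ is the
minimum arrival time over the walks that end with $e$. Some path has slack zero, so the weights sum to at least $1$. By
Lemma~\ref{lem:slack}, the functions $\Delta_k=\Delta_{f^k,f^{k+1}}$ satisfy
\[\Delta_k(\theta)\le\frac{O(1)}\rho\int_{-\infty}^\theta\Delta_{k-1}(\xi)\diff\xi.\]
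So $\Delta_k\le C'(C'/\rho)^k/k!$ for a constant $C'$, and there is a constant $C''$ with $\Delta_k\le\rho$ for all
$k\ge C''/\rho$. A path used on day $k+1$ had slack less than $\rho$ on day $k$. By Lemma~\ref{lem:slack}, its slack and
its regret on day $k+1$ are then $O(\rho)$. It remains to take $\rho$ to be a small constant multiple of $\epsilon$.

(ii) Let $n=\lceil1/(4\epsilon)\rceil$, so that $k<n$ and $\epsilon<1/(3n)$. Fill $[0,\Lambda]$ with stages $1,\dots,n$,
in this order, each of size $1/n$, growth $1$ and threshold $\frac12$. During $[-1/n,0]$, send flow to $v_0$ at rate $1+b$,
where $b\in\{0,1\}$. Then the first stage has input $b$. By Lemma~\ref{lem:stage}(i), in an $\epsilon$-equilibrium every
stage inverts its input, so the last output is $b+n$ modulo $2$.

Run the rule on both instances with the same seed. The assignments on day $0$ agree. By Lemma~\ref{lem:stage}, the
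observations in stage $i\ge2$ depend only on the assignments in stages $i-1$ and $i$. By induction, on each day $k'$ the two
assignments agree in all stages $i>k'$. On day $k$ the last output is thus the same in both instances. So at most one of
them is in an $\epsilon$-equilibrium, and the claim follows by averaging over the seed.
\end{proof}

\section{Consequences for packet routing games.}\label{sec:packets}
We use the competitive packet routing model of \cite{SVZ}, with time step $\alpha$ and packet size $\beta$. Each commodity is
cut into packets of volume $\beta$ in the order of departure. A path profile $\pi$ defines an assignment $f^\pi$, in which
the particles of each packet follow the path of that packet. The remaining volume, less than $\beta$ per commodity, is
assigned arbitrarily.

We need the convergence theorem \cite[Theorem~1]{SVZ}. It states that, for fixed paths and sufficiently small $\alpha$ and
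$\beta/\alpha$, each packet arrives within $O(\sqrt\alpha)$ of its last particle. The constant depends only on the network,
the time horizon and the bound on the supply rates, so it is uniform in $\pi$; this is also used in
\cite[Section~6]{SVZ}. Rerouting one packet changes the continuous arrival times by $O(\beta)$, by \eqref{eq:highway}. Hence
in our instances:
\begin{itemize}
\item[$(*)$] If a packet whose last particle departs at $\theta$ plays $P$ against $\pi$, its cost is within
$O(\sqrt\alpha)$ of the arrival time $\ell^P(\theta)$ under $f^\pi$.
\end{itemize}

\paragraph{Packet dynamics.} On day $0$, each packet independently draws its path from the average of $f^0$ over its
particles. After day $k$, each packet independently, with a prescribed probability $\eta_k$, switches to a best response
against the profile $\pi^k$.

\begin{theorem}\label{thm:packets}
Each of the following holds with probability tending to $1$ as $\alpha\to0$ and $\beta/\alpha\to0$.
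\begin{enumerate}
\item[(i)] In the setting of Theorem~\ref{thm:single}, for any fixed $K$, none of $\pi^0,\dots,\pi^K$ is a
$(c_0\delta/2)$-equilibrium.
\item[(ii)] In the setting of Theorem~\ref{thm:all}, no $\pi^k$ with $(k+1)\exp\big(C\sum_{i<k}\eta_i\big)\le\alpha^{-1/4}$
is a $\frac1{60}$-equilibrium. Here $C$ is an absolute constant.
\end{enumerate}
\end{theorem}
For MSA, part (ii) gives a lower bound of $\alpha^{-\Omega(1)}$ days. For $\beta=\alpha^2$, say, this is a positive power of
the number of packets.

\begin{proof}
There are $O(1/\beta)$ packets. By Hoeffding's inequality and a union bound, the following holds with probability tending to
$1$. On each of the first $\alpha^{-1/4}$ days, all cumulative path inflows of $f^{\pi^k}$ are uniformly within
$O(\beta^{1/3})$ of their expectations given the previous day. We assume this from now on.

(i) We show by induction that the cumulative path inflows of $f^{\pi^k}$ converge uniformly to those of $f^k$. If this
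holds for $k$, then the arrival times converge uniformly as well. By Lemma~\ref{lem:step}(ii), the quickest path under
$f^k$ is unique for almost every $\theta$. So by $(*)$ the best responses of the packets agree with $\BR(f^k)$ outside a
volume of $o(1)$, which gives the claim for $k+1$. Under $f^k$, a positive volume has regret larger than
$\frac34c_0\delta$. By continuity of the arrival times and $(*)$, some packet in $\pi^k$ can then gain more than
$c_0\delta/2$.

(ii) Compare $f^{\pi^k}$ with $f^k$. Let $2^{-j}h_k(j)$ be the largest difference between their cumulative path inflows
in stage $j$, counted from the start of that stage. By \eqref{eq:stage} and $(*)$, the difference $D_i-D_*$ under $f^k$ and
the cost difference seen by a packet in stage $j$ agree up to $O\big(2^{-j}(h_k(j)+h_k(j+1))+\sqrt\alpha\big)$. The former
has slope at most $-\frac12$ in each window. So the volume of stage $j$ on which the two best responses disagree obeys a
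bound of the same order. Since $\beta\le\alpha$, we get
\[h_{k+1}(j)\le h_k(j)+O(\eta_k)\big(h_k(j)+h_k(j+1)\big)+O(2^j\alpha^{1/3}).\]
For $H_k=\sum_{j\ge1}4^{-j}h_k(j)$ this gives $H_{k+1}\le(1+C\eta_k)H_k+O(\alpha^{1/3})$, and $H_0=O(\alpha^{1/3})$. Hence
$H_k=O(\alpha^{1/12})$ for all $k$ in question. So the outputs of stages $1,\dots,4$ agree with those of $f^k$ up to $o(1)$.
By the end of the proof of Theorem~\ref{thm:all} and $(*)$, some packet can gain at least $\frac1{56}-o(1)$.
\end{proof}

\section{Open problems.}
The wave in Theorem~\ref{thm:single} is stable among assignments with the same logarithmic period. We do not know whether
best response dynamics for a single commodity also fail from a free-flow assignment, or from a typical initial assignment.
It is also open whether the lower bounds of Section~\ref{sec:rules} hold with a single destination.

For packets and a constant step size, Theorem~\ref{thm:packets} gives only a logarithmic lower bound on the number of days.
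Can the true number be linear in the number of packets?

Finally, MATSim combines rerouting with a memory of earlier plans and a randomized choice among them.
Theorem~\ref{thm:rate} shows that randomization based on slacks leads to approximate equilibria in an optimal number of
days, up to a constant factor. It would be valuable to know whether randomization based on experienced travel times does
so too. The difficulty is that these times depend on later departures through overtaking.

\end{document}
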